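\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Dichotomy for Randomized Memoryless Algorithms\\ for the Weighted $k$-server Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the weighted $k$-server problem, every server pays its own price per unit of distance. Randomized memoryless algorithms achieve a competitive ratio independent of these prices on uniform metrics, and fail to do so on the line. We determine exactly the metric spaces on which they succeed. Define the \emph{Cantor depth} of a space to be the largest $n$ for which it contains $2^n$ points that split recursively into well separated halves. For every $k\geq3$, we prove that a space admits competitive memoryless algorithms if and only if its Cantor depth is finite. The answer is the same for oblivious and for online adaptive adversaries, and it is different for $k=2$.

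On spaces of Cantor depth $h$, which include all weighted trees of depth $h$, we give an explicit memoryless algorithm with ratio $2^{2^{O(hk\log k)}}$, even for the generalized $k$-server problem. The case $h=1$ covers star metrics, which model caching with arbitrary costs on both pages and cache locations. This answers a question of Chiplunkar and Vishwanathan. It also gives a deterministic ratio of $2^{2^{O(k\log k)}}$ on stars, where the best earlier upper bound was a tower of height about $k$, and the known lower bound is $2^{2^{k-4}}$.
\end{abstract}

\section{Introduction}

In the $k$-server problem \cite{MMS}, requests arrive one at a time at points of a metric space, and an online algorithm must bring one of its $k$ servers to each request before seeing the next. Its cost is the total distance traveled. The optimal deterministic competitive ratio is now known to be $k$ \cite{CKZ}.

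In the \emph{weighted} $k$-server problem \cite{FR}, server $i$ pays $\beta_i$ per unit of distance, and the aim is a ratio that does not depend on the weights $\beta_i$. This is a special case of the \emph{generalized} $k$-server problem \cite{KT}, in which each server lives in its own space, and a request offers one point to each server. On uniform metrics with arbitrary weights, the deterministic ratio of both problems is $2^{2^{\Theta(k)}}$ \cite{FR,BEK,BEKN}. On arbitrary metrics, competitive algorithms were long known only for $k=2$ \cite{SS}. They were found very recently for three weighted servers \cite{FZ}, and for every $k$ by Bienkowski \cite{Bie} and by Celli et al.\ \cite{Celli}. The latter also show that the optimal ratio is a tower of exponentials of height about $k$.

An algorithm is \emph{memoryless} if it picks the server to move at random, from a distribution determined by the current positions of its servers and the request. Without weights, memory is not needed on any space. The Harmonic algorithm \cite{RS}, which picks a server with probability inversely proportional to the cost of its move, is always competitive \cite{Grove}, and its ratio is polynomial in $k$ \cite{Huang}. With weights, the space matters. Chrobak and Sgall \cite{CS} ruled out competitive memoryless algorithms for two servers on the line (see also \cite{KT}). For uniform metrics, Chiplunkar and Vishwanathan \cite{CV} found the optimal memoryless ratio, which is $2^{\Theta(2^k)}$. They asked whether competitive memoryless algorithms exist on stars, where replacing page $x$ by page $y$ in cache location $i$ costs $\beta_i(c(x)+c(y))$. Christou, Fotakis and Koumoutsos \cite{CFK} raised the question again for the generalized problem, for stars and for other spaces.

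We answer the question for all metric spaces, in terms of the following parameter.

\begin{definition}\label{def_cantor}
Let $(x_w)_{w\in\{0,1\}^n}$ be points of a metric space, and let $T_u$ be the set of those whose index begins with $u$. The points form a \emph{Cantor set of depth $n$ and separation $\Gamma$} if
\[d(T_{u0},T_{u1})>\Gamma\cdot\max\{\diam T_{u0},\diam T_{u1}\}\quad\text{for every }u\text{ with }|u|<n.\]
The \emph{Cantor depth} of a space is the supremum of the depths of its Cantor sets of separation $2$.
\end{definition}

The line has infinite Cantor depth. Any set of vertices of an edge-weighted rooted tree with at most $h$ edges on each root-to-leaf path has Cantor depth at most $h$. Indeed, if $T_{u0}$ and $T_{u1}$ had the same lowest common ancestor, their distance would be at most the sum of their diameters. So one of them has a lower common ancestor than $T_u$. In particular, stars and uniform metrics have Cantor depth at most $1$.

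\begin{theorem}\label{thm_ub}
Let $k\geq2$ and $h\geq1$. The generalized $k$-server problem on spaces of Cantor depth at most $h$ has a memoryless algorithm that is $2^{2^{O(hk\log k)}}$-competitive against an online adaptive adversary. Hence so does the weighted $k$-server problem, for all weights.
\end{theorem}

\begin{theorem}\label{thm_lb}
There is a constant $c_0>0$ such that the following holds for every $k\geq3$ and every $h\geq h_0(k)$. On any space of Cantor depth at least $h$, there are weights for which no memoryless algorithm for the weighted $k$-server problem is $c_0(h/\log h)^{1/3}$-competitive, even against an oblivious adversary.
\end{theorem}

\begin{corollary}[Dichotomy]\label{cor_dichotomy}
For a metric space $X$ and any $k\geq3$, the following are equivalent.
\begin{enumerate}[(a)]
\item $X$ has finite Cantor depth.
\item There is a constant $C$ such that, for all weights, the weighted $k$-server problem on $X$ has a $C$-competitive memoryless algorithm against an online adaptive adversary.
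\item The same holds against an oblivious adversary.
\end{enumerate}
\end{corollary}

Both theorems depend on the space only through $h$. Therefore a family of spaces, finite or infinite, admits a common ratio exactly when its Cantor depths are bounded. The hypothesis $k\geq3$ cannot be weakened, because there are ultrametrics of infinite Cantor depth, and we prove the following.

\begin{proposition}\label{prop_two}
On every ultrametric, the weighted $2$-server problem has a memoryless algorithm that is $O(1)$-competitive against an online adaptive adversary.
\end{proposition}

Theorem \ref{thm_ub} also says something new about algorithms with memory. Ben-David et al.\ \cite{BBKTW} proved that in a request-answer game with finitely many answers, a $C$-competitive algorithm against online adaptive adversaries yields a $C^2$-competitive deterministic one. Here an answer is the index of a server. Bansal, Eli\'a\v{s} and Koumoutsos \cite{BEK} proved a deterministic lower bound of $2^{2^{k-4}}$ for the weighted problem on uniform metrics. Together these give the following.

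\begin{corollary}\label{cor_det}
On stars, and on weighted trees of any fixed depth, the deterministic competitive ratios of the weighted and the generalized $k$-server problems lie between $2^{2^{k-4}}$ and $2^{2^{O(k\log k)}}$.
\end{corollary}

To our knowledge, the best earlier bound for arbitrary stars was the tower bound for general metrics. Celli et al.\ \cite[Section 1.4]{Celli} mention having obtained doubly exponential bounds in two special cases: stars with a constant number of distinct weights, and hierarchically separated trees of constant height. Their tower lower bound uses weighted hypercubes, which are very deep Cantor sets in the sense of Definition \ref{def_cantor}.

\section{Preliminaries and Techniques}

\subsection{The model}

In the generalized problem, server $i$ moves in $(X_i,d_i)$, and a request is a tuple $r=(r_1,\ldots,r_k)$ with $r_i\in X_i$. A configuration $s$ \emph{covers} $r$ if $s_i=r_i$ for some $i$. The weighted problem on $(X,d)$ is the case $X_i=X$, $d_i=\beta_id$ and $r_1=\cdots=r_k$.

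A memoryless algorithm does nothing on a covered request. Otherwise it moves one server $i$ to $r_i$, drawing $i$ from a distribution $p(s,r)$. The function $p$ may depend on the spaces and the weights. The definition in \cite{CV} is narrower: there $p$ sees only the distances among the $k+1$ points. Our lower bound holds for the wider class. Our algorithm belongs to the wider class in general, and to the narrower one for the weighted problem on stars.

An oblivious adversary fixes the request sequence knowing only the algorithm, and pays the optimal cost. An online adaptive adversary sees the algorithm's past moves, but serves each request itself before the algorithm does. An algorithm is $C$-competitive if, from every initial configuration, its expected cost is at most $C$ times that of the adversary plus a constant independent of the requests. Our upper bounds need no additive constant.

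\subsection{Marked ultrametrics}

We first describe the difficulty informally. A Harmonic-like algorithm makes a move of cost $v$ at rate about $1/v$. A wrong move therefore adds a constant to the expected distance from the adversary, however large $v$ is. With unboundedly many scales, even on a star, the adversary can use a mistake at one scale to provoke a mistake at a larger one, and repeat this forever. To stop it, the algorithm must undo such moves much more eagerly than it makes them. So it must tell the two directions apart without knowing where the adversary is. The following structure allows this, up to a bounded number of exceptional scales.

\begin{definition}\label{def_marking}
Let $\delta$ be an ultrametric on $X$ whose nonzero values lie in a set $V$ of \emph{scales}. A \emph{$g$-marking} assigns to each $x\in X$ a set $M(x)\subseteq V$ of at most $g$ scales, such that:
\begin{enumerate}
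\item[(M1)] if $\delta(x,y)<v$, then $v\in M(x)$ if and only if $v\in M(y)$;
\item[(M2)] if $x\neq y$, then $\delta(x,y)\in M(x)\cup M(y)$.
\end{enumerate}
\end{definition}

One may picture the tree of balls of $\delta$, with at most one preferred child at each node. Then $M(x)$ lists the scales at which the path to $x$ does not enter the preferred child.

\begin{lemma}[Structure]\label{lem_structure}
Let $(X,d)$ have Cantor depth at most $h$, and let $V=\{v_0\theta^t: t\in\mathbb{Z}\}$, where $v_0>0$ and $\theta\geq2\cdot16^{h+1}$. Then $X$ has an ultrametric $\delta$ with scales $V$ and a $(2h+1)$-marking, such that $\delta/\theta\leq d\leq16^{h+1}\delta$.
\end{lemma}

The proof uses two classical tools, the single-linkage ultrametric and the Horton--Strahler order of a tree. It is in Appendix \ref{app_structure}.

\subsection{Outline of the proofs}

For the upper bound, we round all costs so that moves of different servers always differ in cost by a huge factor. Separating the weights in this way is a standard step on uniform metrics \cite{FR,BEKN}. Our potential is a weighted sum of the distances between corresponding servers of the algorithm and the adversary. The coefficient of a distance depends only on what happens at that scale and above, so cheaper moves cannot change it. The coefficients grow in a lexicographic pattern, as do the constants $C_S$ of \cite{CV}. Here, however, the order of the servers changes over time.

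For the lower bound, we use two light servers to show a heavy server one candidate position at a time. The heavy server then goes from $x$ to a candidate $y$ at a rate that cannot depend on the other candidates. We lure it away from the adversary's position through all levels of a Cantor set, along a random route. The logarithms of the rates telescope on average, so every level adds a fixed amount to the ratio.

\section{Proof of the Upper Bound}

\subsection{Defining the Algorithm}

Fix $k\geq2$ and $g\geq1$. For $0\leq n\leq kg$ and $0\leq m\leq k$, define
\[\gamma_n=(2k+1)^{kg-n},\qquad\omega(n,m)=2(k-m)\gamma_n.\]
The function $\omega$ is non-negative, and non-increasing in both arguments. Whenever the terms are defined,
\begin{equation}\label{eqn_omega}
\omega(n+1,m)+1\leq\gamma_n,\qquad\omega(n,m)-\omega(n,m+1)=2\gamma_n.
\end{equation}
Put
\[B=k+1,\qquad G=B^{2k\gamma_0},\qquad\Lambda=k^2B^{\gamma_0}G,\qquad V_i=\{\Lambda^{kt+i}:t\in\mathbb{Z}\}\quad(i\in[k]).\]
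The sets $V_i$ are disjoint, and any two distinct scales differ by a factor of at least $\Lambda$.

Until Section \ref{sec_ub_proof}, server $i$ moves in an ultrametric space $(X_i,\delta_i)$ with scales $V_i$ and a $g$-marking $M_i$. Let $s$ be the algorithm's configuration. Call a scale $v\in V_i$ \emph{marked} if $v\in M_i(s_i)$. For real $v\geq0$, let $n(v)$ be the number of marked scales larger than $v$, counted over all servers. Thus $n(v)\leq kg$.

\medskip\noindent\textbf{The algorithm.} On an uncovered request $r$, let $v_i=\delta_i(s_i,r_i)$, and move server $i$ with probability proportional to
\[\lambda_i=\frac{B^{e_i}}{v_i},\qquad\text{where }e_i=\begin{cases}\gamma_{n(v_i)}&\text{if }v_i\text{ is marked,}\\0&\text{otherwise.}\end{cases}\]
This is the Harmonic algorithm with a bonus for moves at marked scales.

\subsection{Defining the Potentials}

Let $a$ be the adversary's configuration, and let $D_i=\delta_i(s_i,a_i)$. Call a scale \emph{open} if it equals some $D_i$, and \emph{idle} if it is marked but not open. For real $v\geq0$, let $m(v)$ be the number of open scales larger than $v$, and define
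\[b(v)=\sum_{u>v,\ u\text{ idle}}\bigl[\omega(n(u),m(u))-\omega(n(u)+1,m(u))\bigr].\]
We call $\ell=b(0)$ the \emph{level} of the state $(s,a)$. For a server $i$ with $D_i=v>0$, we have $m(v)\leq k-1$, and we define
\begin{equation}\label{eqn_kappa}
\kappa_i=\begin{cases}b(v)&\text{if }v\notin M_i(a_i),\\ b(v)+\omega(n(v),m(v)+1)+1&\text{if }v\in M_i(a_i).\end{cases}
\end{equation}
The potential is
\[\Phi=\sum_{i:\,D_i>0}B^{\kappa_i}D_i.\]

\begin{lemma}[Levels]\label{lem_levels}
For every $v\geq0$,
\[0\leq b(v)\leq\ell\leq b(v)+\omega(n(v),m(v))\leq2k\gamma_0.\]
In particular, $B^{\kappa_i}\leq G$ whenever $D_i>0$.
\end{lemma}

\begin{proof}
The first two inequalities hold because the summands of $b$ are non-negative. Now let $v$ decrease from $\infty$ to $0$, and follow $b(v)+\omega(n(v),m(v))$. It starts at $\omega(0,0)=2k\gamma_0$. At an idle scale it does not change, by the definition of $b$. At an open scale, $b$ does not change and $\omega$ does not increase. Nothing changes elsewhere, and the final value is at least $\ell$. This proves the other two inequalities. Finally, $\kappa_i\leq b(v)+\omega(n(v),m(v))$ for $v=D_i$, by (\ref{eqn_omega}).
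\end{proof}

\begin{lemma}[Locality]\label{lem_locality}
Suppose that one server, of the algorithm or of the adversary, moves a distance $v$. Then $n(u)$, $m(u)$ and $b(u)$ are unchanged for all $u\geq v$. The terms of $\Phi$ with $D_j>v$ are unchanged, and every other $D_j$ remains at most $v$.
\end{lemma}

\begin{proof}
Let $i$ be the index of the server. By the ultrametric inequality, $D_i$ is unchanged if it exceeds $v$, and otherwise remains at most $v$. By (M1), the sets $M_i(s_i)$ and $M_i(a_i)$ are unchanged above $v$. So the marked, open and idle scales above $v$ are unchanged, and the claims follow from the definitions.
\end{proof}

\subsection{Bounding the Change in Potential}

Suppose that the adversary has served $r$, so that $r_j=a_j$ for some $j$, and that $s$ does not cover $r$. Write $\Delta_i$ for the change in $\Phi$ if the algorithm moves server $i$. The next two lemmas show that the level separates the right move from the wrong ones.

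\begin{lemma}[The right move]\label{lem_right}
$e_j+\kappa_j\geq\ell+1$.
\end{lemma}

\begin{proof}
Let $v=v_j=D_j$, and write $n,m,b$ for $n(v),m(v),b(v)$. The scale $v$ is open, and no scale lies in $(v/2,v)$. Hence $b(v/2)=b$ and $m(v/2)=m+1$, and Lemma \ref{lem_levels} at $v/2$ gives
\[\ell\leq b+\omega(n(v/2),m+1).\]
If $v\in M_j(a_j)$, the right side is at most $b+\omega(n,m+1)=\kappa_j-1$, and we are done. Otherwise $v\in M_j(s_j)$ by (M2). Then $n(v/2)=n+1$, $e_j=\gamma_n$ and $\kappa_j=b$. By (\ref{eqn_omega}), $\ell\leq b+\gamma_n-1=\kappa_j+e_j-1$.
\end{proof}

\begin{lemma}[The wrong moves]\label{lem_wrong}
Suppose $D_i<v_i$. After server $i$ moves to $r_i$, its distance from $a_i$ is $v_i$, and its new exponent $\kappa_i'$ satisfies $e_i+\kappa_i'\leq\ell$, where $\ell$ is the level before the move.
\end{lemma}

\begin{proof}
Let $v=v_i$. The new distance is $v$ by the ultrametric inequality. By Lemma \ref{lem_locality}, the values $n=n(v)$, $m=m(v)$ and $b=b(v)$ are the same before and after the move. By (M1), before the move $v$ lies in both of $M_i(s_i)$ and $M_i(a_i)$, or in neither.

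If it lies in neither, then $e_i=0$ and $\kappa_i'=b\leq\ell$. If it lies in both, then $v$ is idle before the move, because $v\in V_i$ and $D_i\neq v$. Using (\ref{eqn_omega}),
\[\ell\geq b+\omega(n,m)-\omega(n+1,m)\geq b+\omega(n,m+1)+2\gamma_n-(\gamma_n-1)=\kappa_i'+e_i.\qedhere\]
\end{proof}

\begin{lemma}[Drift]\label{lem_drift}
$\sum_{i=1}^k\lambda_i\Delta_i\leq-1$.
\end{lemma}

\begin{proof}
Consider the move of server $i$, and split $\Phi$ according to whether the distance in a term is larger than, equal to, or smaller than $v_i$. The first part is unchanged, by Lemma \ref{lem_locality}. The third part is non-negative before the move, and at most $kGv_i/\Lambda$ after it. So it contributes at most $B^{\gamma_0}kG/\Lambda=1/k$ to $\lambda_i\Delta_i$.

Since $v_i\in V_i$, the second part can contain only the term of server $i$. For $i=j$ this term disappears, and contributes $-B^{e_j+\kappa_j}\leq-B^{\ell+1}$ by Lemma \ref{lem_right}. For $i\neq j$ there are three cases.
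\begin{enumerate}
\item If $D_i>v_i$, the second part is empty before and after the move.
\item If $D_i=v_i$, the term either leaves the second part, or stays in it with the same exponent, by (\ref{eqn_kappa}) and Lemma \ref{lem_locality}.
\item If $D_i<v_i$, the contribution is $B^{e_i+\kappa_i'}\leq B^\ell$, by Lemma \ref{lem_wrong}.
\end{enumerate}
In total, $\sum_i\lambda_i\Delta_i\leq-B^{\ell+1}+(k-1)B^\ell+1=-2B^\ell+1\leq-1$.
\end{proof}

\begin{theorem}\label{thm_marked}
On the spaces $(X_i,\delta_i)$, the algorithm is $\Lambda$-competitive against an online adaptive adversary, with no additive constant.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem_levels} and \ref{lem_locality}, a move of the adversary of cost $v$ increases $\Phi$ by at most $kGv$. On an uncovered request, let $P=\sum_i\lambda_i$. The expected cost of the algorithm is $\sum_iB^{e_i}/P\leq kB^{\gamma_0}/P$, and the expected decrease in $\Phi$ is at least $1/P$, by Lemma \ref{lem_drift}. Since $\Phi$ starts at $0$ and is never negative, summing over the requests gives the ratio $kB^{\gamma_0}\cdot kG=\Lambda$.
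\end{proof}

\subsection{Proof of Theorem \ref{thm_ub}}\label{sec_ub_proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_ub}}]
Take $g=2h+1$. Then $\Lambda^k\geq2^{\gamma_0}\geq2\cdot16^{h+1}$, so Lemma \ref{lem_structure} applies to each $(X_i,d_i)$ with $V=V_i$ and $\theta=\Lambda^k$. Run the algorithm on the resulting marked ultrametrics. These are fixed in advance, so the algorithm is memoryless. Since $\delta_i/\Lambda^k\leq d_i\leq16^{h+1}\delta_i$, Theorem \ref{thm_marked} gives the ratio
\[16^{h+1}\Lambda^{k+1},\qquad\text{where }\Lambda=k^2(k+1)^{(2k+1)^{kg+1}}.\]
This is $2^{2^{O(hk\log k)}}$. Scaling a metric does not change its Cantor depth, so the weighted problem is included.
\end{proof}

\begin{remark}
On a star, where $d(x,y)=c(x)+c(y)$ for $x\neq y$, Lemma \ref{lem_structure} is not needed. Let $c_i(x)$ be $\beta_ic(x)$ rounded up to $V_i$. Put $\delta_i(x,y)=\max\{c_i(x),c_i(y)\}$ for $x\neq y$, and $M_i(x)=\{c_i(x)\}$. The center, if present, gets $c_i=0$ and no mark. This is a $1$-marking, and the ratio is $2\Lambda^{k+1}$ with $g=1$. The rule becomes
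\[\lambda_i=\begin{cases}B^{\gamma_n}/c_i(s_i)&\text{if }c_i(s_i)\geq c_i(r),\\ 1/c_i(r)&\text{otherwise,}\end{cases}\qquad\text{where }n=|\{j:c_j(s_j)>c_i(s_i)\}|.\]
The distances among three or more distinct points of a star determine their costs $c$. So, if the servers start at distinct points, this algorithm is memoryless in the narrower sense of \cite{CV}.
\end{remark}

\section{Proof of the Lower Bound}

Fix $k\geq3$ and an integer $n\geq\max\{k,5000\}$. Put
\[C=\frac{(n-2)^{1/3}}{16},\qquad K=4C,\qquad\Gamma=n^2.\]
Then $C\geq1$, $64K^3=n-2$ and $\Gamma\geq128K^2n$. We will derive Theorem \ref{thm_lb} from the following statement.

\begin{theorem}\label{thm_cantor}
Let $Y$ be a Cantor set of depth $n+1$ and separation $\Gamma$. There are weights for which no memoryless algorithm for the weighted $k$-server problem on $Y$ is $C$-competitive against an oblivious adversary.
\end{theorem}

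Scale the metric so that the smallest distance in $Y$ is $1$. Let $\Delta=\diam Y$ and $L=12Ck^2\Delta$. The weights are chosen in Section \ref{sec_adversaries}, independently of the algorithm, and satisfy $\beta_{i+1}\geq L\beta_i$. Suppose, for a contradiction, that some memoryless algorithm is $C$-competitive for them.

The algorithm's servers will always start at distinct points, and hence remain at distinct points. For such a configuration $S$ and a request sequence $\rho$, let $\ALG_S(\rho)$ be the algorithm's expected cost from $S$, and let $\OPT_S(\rho)$ be the optimal cost from $S$.

\subsection{Removing the Additive Constant}

\begin{lemma}\label{lem_strict}
For every configuration $S$ of distinct points and every $\rho$, $\ALG_S(\rho)\leq K\cdot\OPT_S(\rho)$.
\end{lemma}

\begin{proof}
For $j\in[k]$, choose disjoint sets $U,U'\subseteq Y$ of $j-1$ points each, avoiding $S$. This is possible as $|Y|\geq3k$. Let $\rho_j$ consist of $\lceil\beta_j/\beta_1\rceil$ passes through $U\cup\{S_j\}$, followed by equally many passes through $U'\cup\{S_j\}$. Using only servers $1,\ldots,j-1$, an offline solution can serve $\rho_j$ from $S$ and return to $S$, at cost at most $3k\Delta\beta_j/L=\beta_j/(4kC)$.

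Suppose that the algorithm starts $\rho_j$ in a configuration $s$, and that $j$ is the largest index with $s_j\neq S_j$. Then it pays at least $\beta_j$. This is clear if it moves a server of index at least $j$. If it does not, then one of the two $j$-point sets contains no such server, and every pass through that set costs at least $\beta_1$.

Now assume that $\rho$ violates the lemma. Start the algorithm at $S$, and build a request sequence in pieces, each served offline from $S$ back to $S$. The next piece depends only on the distribution of the algorithm's current configuration $s$, so the adversary is oblivious.
\begin{enumerate}
\item If $\Pr[s=S]\geq1/2$, append $\rho$. As the algorithm is memoryless, it pays at least $\ALG_S(\rho)/2$ in expectation. The offline cost is at most $2\OPT_S(\rho)$.
\item Otherwise, some $j$ is the largest index with $s_j\neq S_j$ with probability at least $1/(2k)$. Append $\rho_j$. The algorithm pays at least $\beta_j/(2k)$ in expectation.
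\end{enumerate}
On each piece, the algorithm's expected cost exceeds $C$ times the offline cost by at least
\[\min\bigl\{(\ALG_S(\rho)-4C\cdot\OPT_S(\rho))/2,\ \beta_1/(4k)\bigr\}>0.\]
With enough pieces, the excess is larger than any additive constant, a contradiction.
\end{proof}

Since the algorithm is memoryless, we may apply Lemma \ref{lem_strict} in the middle of a sequence, to the current configuration and the remaining requests.

\subsection{Constructing Adversaries}\label{sec_adversaries}

Let $T$ and $F$ be the two halves of $Y$, and let $\tau=\diam T$. Then $T$ is a Cantor set of depth $n$, and $d(T,F)>\Gamma\tau$. Choose distinct points $z_0,z_1,z_*,p_4,\ldots,p_k$ in $F$, and let $\zeta=d(z_0,z_1)$. Define
\[W=\max\{L,16nK\Delta\},\qquad\nu=\frac{\zeta}{W}\leq1,\qquad\eta=\frac{\nu}{\Gamma\tau}\leq\frac1{8n},\qquad I=\left\lceil\frac{4K\Delta}{\eta}\right\rceil.\]
Next choose an integer $R$, and then a number $\varepsilon\in(0,1/L]$, such that
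\begin{equation}\label{eqn_params}
\left(1-\frac{\nu}{3K\tau}\right)^R\leq\frac1{4n},\qquad4nRI\varepsilon\Delta\leq\frac{\eta}{K}.
\end{equation}
Let $J=\lceil1/\varepsilon\rceil$. The weights are $\beta_1=\varepsilon$, $\beta_2=1$, and $\beta_i=WL^{i-3}$ for $i\geq3$. A \emph{heavy move} is a move of a server of index at least $3$. For $\sigma\in\{0,1\}$ write $\bar\sigma=1-\sigma$, and for $x\in T$ define the configuration
\[S_\sigma(x)=(z_{\bar\sigma},z_\sigma,x,p_4,\ldots,p_k).\]
For $y\in T\cup\{z_*\}$, the \emph{block} $\mathcal{B}_\sigma(y)$ consists of $I$ copies of the \emph{round}
\[(y\,z_\sigma)^J\,(z_{\bar\sigma}\,z_\sigma)^J,\]
where powers denote repetition. The sequences below have at most $2nRI$ rounds, and our offline solutions move server $1$ at most twice per round. By (\ref{eqn_params}), server $1$ never costs them more than $1$ in total.

The first lemma shows that the two light servers cannot carry information from one block to the next.

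\begin{lemma}[Blocks]\label{lem_block}
Run $\mathcal{B}_\sigma(y)$ from a configuration with server $3$ at $x\in T\setminus\{y\}$, and server $i$ at $p_i$ for $i\geq4$. The probability that there is no heavy move, and yet the block does not end in $S_\sigma(x)$, is at most $\eta$.
\end{lemma}

\begin{proof}
An offline solution puts server $2$ on $z_\sigma$ and pays at most $\Delta+1\leq2\Delta$. Suppose there is no heavy move. Then a round that starts with server $2$ away from $z_\sigma$ costs the algorithm at least $1$: either server $2$ moves, or server $1$ serves one of the two pairs alone, $J$ times. By Lemma \ref{lem_strict} and Markov's inequality, the probability that there is no heavy move and all $I$ rounds start in this way is at most $2K\Delta/I\leq\eta/2$.

Otherwise, consider the first round that starts with server $2$ at $z_\sigma$. From then on, the optimal cost is at most $2I\varepsilon\Delta\leq\eta/(2K)$. So the probability that a server other than server $1$ moves afterwards is at most $\eta/2$. If none does, and there was no earlier heavy move, the block ends in $S_\sigma(x)$.
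\end{proof}

For $x\in T$ and $y\in(T\cup\{z_*\})\setminus\{x\}$, run $\mathcal{B}_\sigma(y)$ from $S_{\bar\sigma}(x)$. Let $q_\sigma(x,y)$ be the probability that there is a heavy move and the first one takes server $3$ to $y$. The optimal cost is at most $\zeta+1\leq2\zeta$, so Lemma \ref{lem_strict} gives
\begin{equation}\label{eqn_q_upper}
q_\sigma(x,y)\leq\frac{2K\nu}{d(x,y)}.
\end{equation}
Any other first heavy move takes server $3$ into $F$, or moves a heavier server. As $L\geq\Delta>\Gamma\tau$, it costs at least $W\Gamma\tau$, so its probability is at most $2K\eta$. Together with Lemma \ref{lem_block}, this gives
\begin{equation}\label{eqn_leave}
\Pr[\text{there is a heavy move, or the block does not end in }S_\sigma(x)]\leq q_\sigma(x,y)+3K\eta.
\end{equation}

For $a\in T$ and $y\neq a$, define the \emph{stage}
\[\mathcal{P}_\sigma(y,a)=\bigl(\mathcal{B}_\sigma(y)\,\mathcal{B}_{\bar\sigma}(a)\bigr)^R.\]
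There are two ways to serve a stage by moving only server $1$, at most twice per round. One keeps server $3$ at $a$ and server $2$ at $z_\sigma$. The other keeps server $3$ at $y$ and server $2$ at $z_{\bar\sigma}$.

\begin{lemma}[Stages]\label{lem_stage}
Let $x,a\in T$ be distinct, and let $\sigma\in\{0,1\}$.
\begin{enumerate}
\item $q_{\bar\sigma}(x,a)\geq\nu/(4K\,d(x,a))$.
\item If $y\in T$ and $d(x,y)\geq\Gamma d(x,a)$, then $\mathcal{P}_\sigma(y,a)$ takes the algorithm from $S_{\bar\sigma}(x)$ to $S_{\bar\sigma}(y)$ with probability at least
\[\left(1-\frac3{4n}\right)\frac{q_\sigma(x,y)}{q_{\bar\sigma}(x,a)}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=d(x,a)\leq\tau$. Let $y\in T\cup\{z_*\}$ satisfy $d(x,y)\geq\Gamma D$, and run $\mathcal{P}_\sigma(y,a)$ from $S_{\bar\sigma}(x)$. Call each of its $R$ pairs of blocks a \emph{cycle}. A cycle that starts in $S_{\bar\sigma}(x)$ is \emph{quiet} if it has no heavy move, and its blocks end in $S_\sigma(x)$ and $S_{\bar\sigma}(x)$, respectively. Let $\pi$ be the probability that it is not quiet. The first $i$ cycles are then all quiet with probability $(1-\pi)^i$. By (\ref{eqn_q_upper}) and (\ref{eqn_leave}),
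\begin{equation}\label{eqn_pi_upper}
\pi\leq q_{\bar\sigma}(x,a)+\frac{2K\nu}{\Gamma D}+6K\eta\leq q_{\bar\sigma}(x,a)+\frac{8K\nu}{\Gamma D}\leq q_{\bar\sigma}(x,a)+\frac{\nu}{16nKD}.
\end{equation}

A quiet cycle costs at least $2\zeta$. The optimal cost of the stage is at most $WD+\zeta+1\leq2WD$. Let $A=KD/\nu\geq1$. Lemma \ref{lem_strict} gives $\sum_{i=1}^R(1-\pi)^i\leq A$. If $\pi\leq1/(3A)$, then by (\ref{eqn_params}) this sum would be at least $(3A-1)(1-1/(4n))>A$. Hence
\begin{equation}\label{eqn_pi_lower}
\pi\geq\frac{\nu}{3KD}.
\end{equation}
The choice $y=z_*$ is always allowed, so (\ref{eqn_pi_upper}) and (\ref{eqn_pi_lower}) prove Part 1.

Now let $y$ be as in Part 2. By Part 1 and (\ref{eqn_pi_upper}), $\pi\leq(1+1/(4n))\,q_{\bar\sigma}(x,a)$. Consider the event that, after some number of quiet cycles, the first heavy move occurs in the next block and takes server $3$ to $y$. By (\ref{eqn_params}) and (\ref{eqn_pi_lower}), its probability is
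\[\sum_{i=0}^{R-1}(1-\pi)^iq_\sigma(x,y)\geq\left(1-\frac1{4n}\right)\frac{q_\sigma(x,y)}{\pi}\geq\left(1-\frac1{4n}\right)^2\frac{q_\sigma(x,y)}{q_{\bar\sigma}(x,a)}.\]
After this move, the rest of the stage can be served at cost at most $2\Delta$, by putting server $2$ on $z_{\bar\sigma}$. So a further heavy move has probability at most $2K\Delta/W\leq1/(8n)$. The last block of the stage is $\mathcal{B}_{\bar\sigma}(a)$, and it begins after the move. By Lemma \ref{lem_block}, the stage ends in $S_{\bar\sigma}(y)$ with conditional probability at least $1-1/(8n)-\eta\geq1-1/(4n)$. Part 2 follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm_lb}}

\begin{proof}[Proof of Theorem \ref{thm_cantor}]
Index $T$ by $\{0,1\}^n$. Say that two distinct points have \emph{height} $t\in[n]$ if the longest common prefix of their indices has length $n-t$. Take $\sigma\in\{0,1\}$, $a\in T$, and points $y_1,\ldots,y_n\in T$ such that $(y_t,a)$ has height $t$. For $t\geq2$, the pair $(y_{t-1},y_t)$ also has height $t$, and $d(y_{t-1},y_t)\geq\Gamma d(y_{t-1},a)$.

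Start from $S_{\bar\sigma}(y_1)$, and request $\mathcal{P}_\sigma(y_2,a)\cdots\mathcal{P}_\sigma(y_n,a)$. An offline solution moves server $3$ to $a$ and server $2$ to $z_\sigma$, and pays at most $2Wd(y_1,a)$ in total. Define
\[Q_t=\prod_{i=2}^t\frac{q_\sigma(y_{i-1},y_i)}{q_{\bar\sigma}(y_{i-1},a)},\qquad Z_t=Q_t\cdot\frac{d(y_{t-1},y_t)}{d(y_1,a)}.\]
By Lemma \ref{lem_stage}, with probability at least $(1-3/(4n))^nQ_t\geq Q_t/4$, the algorithm's third server travels from $y_{t-1}$ to $y_t$ during $\mathcal{P}_\sigma(y_t,a)$. Lemma \ref{lem_strict} therefore gives
\begin{equation}\label{eqn_sum}
\sum_{t=2}^nZ_t\leq8K
\end{equation}
for every choice of $\sigma,a,y_1,\ldots,y_n$.

Now choose $\sigma$ and $a$ uniformly and independently. Given these, choose each $y_t$ uniformly and independently among the points at height $t$ from $a$. Then $(y_t,a)$ and $(y_{t-1},y_t)$ are both uniformly distributed over the ordered pairs of height $t$, independently of $\sigma$. Let $\psi_t$ and $\mu_t$ be the averages of $\ln q_\sigma(x,y)$ and $\ln d(x,y)$, respectively, over these pairs and over both values of $\sigma$. By (\ref{eqn_q_upper}) and Part 1 of Lemma \ref{lem_stage}, the logarithms are finite, and
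\[\ln\frac{\nu}{4K}\leq\psi_t+\mu_t\leq\ln(2K\nu).\]
Since $\bar\sigma$ is also uniform,
\[\E[\ln Z_t]=\sum_{i=2}^t(\psi_i-\psi_{i-1})+\mu_t-\mu_1=(\psi_t+\mu_t)-(\psi_1+\mu_1)\geq-\ln(8K^2).\]
Jensen's inequality gives $\E[Z_t]\geq1/(8K^2)$. Taking expectations in (\ref{eqn_sum}), we get $n-1\leq64K^3=n-2$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_lb}}]
Take a Cantor set of depth $h$ and separation $2$. Let $t=\lceil2\log_2h\rceil$ and $n=\lfloor h/t\rfloor-1$. For $h\geq h_0(k)$, we have $n\geq\max\{k,5000\}$. Keep the points with indices $w_10^{t-1}w_20^{t-1}\cdots w_{n+1}0^{t-1}$, padded with zeros. Diameters shrink by a factor of at least $2$ at each level, so these points form a Cantor set $Y$ of depth $n+1$ and separation $2^t\geq n^2$. An algorithm that starts in $Y$ and receives requests in $Y$ stays in $Y$. So Theorem \ref{thm_cantor} applies, with $C=\Omega((h/\log h)^{1/3})$.
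\end{proof}

\section{Concluding Remarks}

For three or more weighted servers, deep Cantor sets are the only obstacle to competitive memoryless algorithms. The characterization is exact, but our quantitative bounds are not. On stars, the best memoryless ratio against an online adaptive adversary lies between $2^{2^{\Omega(k)}}$ and $2^{2^{O(k\log k)}}$. The factor $\log k$ arises because the algorithm cannot see the open scales, so that $\gamma_n$ must work for every value of $m$. We do not know whether it is necessary. For fixed $k$, the dependence on the Cantor depth is between polynomial and doubly exponential.

For two servers the boundary lies elsewhere, by Proposition \ref{prop_two}, and it remains to be located. It would also be interesting to know whether a number of memory bits depending only on $k$ is enough on any space of infinite Cantor depth, for $k\geq3$.

\section*{Appendix}
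\appendix

\section{Proof of Lemma \ref{lem_structure}}\label{app_structure}

A \emph{$v$-chain} is a finite sequence of points in which consecutive points are at distance at most $v$.

\begin{lemma}\label{lem_chain}
A $v$-chain whose endpoints are at distance at least $16^nv$ contains a Cantor set of depth $n$ and separation $2$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, let $r=16^{n-1}v$. From each endpoint, follow the chain up to the first point at distance at least $r$ from that endpoint. Each of the two resulting pieces lies within $r+v\leq2r$ of its endpoint. So the pieces have diameter at most $4r$, and are at distance at least $12r$ from each other. By induction, each contains a Cantor set of depth $n-1$, and together these form one of depth $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem_structure}}]
For $x\neq y$, let $\delta(x,y)$ be the least $v\in V$ such that a $v$-chain joins $x$ to $y$. Every $v\geq d(x,y)$ has this property. By Lemma \ref{lem_chain}, every $v$ with this property satisfies $d(x,y)<16^{h+1}v$. So the minimum exists, and $\delta/\theta\leq d\leq16^{h+1}\delta$. Concatenating chains shows that $\delta$ is an ultrametric.

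We claim that $(X,\delta)$ has Cantor depth at most $2h+1$. Suppose it has a Cantor set of depth $2h+2$. Let $|u|\leq2h$ and $v=\delta(T_{u0},T_{u1})$. Then $d(T_{u0},T_{u1})>v/\theta$, by the definition of $\delta$. The $\delta$-diameters of $T_{u0}$ and $T_{u1}$ are smaller than $v$, and hence at most $v/\theta$. In the same way, those of $T_{u00}$ and $T_{u10}$ are at most $v/\theta^2$. So the last two sets have $d$-diameter at most $16^{h+1}v/\theta^2\leq v/(2\theta)$. The points with indices $w_10w_20\cdots w_{h+1}0$ therefore form a Cantor set of depth $h+1$ and separation $2$ in $(X,d)$. This is a contradiction, and the claim follows.

For $v\in V$, let $f_x(v)$ be the Cantor depth, with respect to $\delta$, of the ball $\{y:\delta(x,y)\leq v\}$. Define
\[M(x)=\{v\in V:f_x(v/\theta)<f_x(v)\}.\]
The function $f_x$ is non-decreasing with values in $\{0,\ldots,2h+1\}$, so $|M(x)|\leq2h+1$. If $\delta(x,y)<v$, then $x$ and $y$ have the same balls of radii $v/\theta$ and $v$. This gives (M1).

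For (M2), let $\delta(x,y)=v$. Then $x$ and $y$ have the same ball of radius $v$, of Cantor depth $t$, say. Their balls of radius $v/\theta$ lie inside it, have diameter at most $v/\theta<v/2$, and are at distance $v$ from each other. If both had Cantor depth $t$, their union would contain a Cantor set of depth $t+1$. So one of them has smaller depth, that is, $v\in M(x)\cup M(y)$.
\end{proof}

\section{Proof of Proposition \ref{prop_two}}

\begin{proof}
Assume $1=\beta_1\leq\beta_2$. Round every nonzero distance up to an even power of $16$, and round $\beta_2$ up to an odd power of $16$. The space remains ultrametric, and costs change by a bounded factor.

On an uncovered request $r$, let $v_i=\beta_id(s_i,r)$. Let $c=2$ if $d(s_2,r)<d(s_1,r)$, and $c=1$ otherwise. The algorithm picks a server with probabilities proportional to $\lambda_1=1/v_1$ and $\lambda_2=c/v_2$. With $D_i=\beta_id(s_i,a_i)$ and $E=d(a_1,a_2)$, define
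\[\Phi=\kappa D_1+2D_2,\qquad\kappa=\begin{cases}5&\text{if }D_1>E,\\3&\text{if }D_1\leq E\text{ and }d(s_2,a_2)<E,\\1&\text{otherwise.}\end{cases}\]

A move of cost $v$ has length at most $v$. If $D_1>v$, it changes neither $D_1$ nor $\kappa$. Indeed, if $E<D_1$ then this remains true, and if $E\geq D_1$ then both $E$ and the condition $d(s_2,a_2)<E$ are unchanged. Similarly, $D_2$ is unchanged if it exceeds $v$, and any $D_i\leq v$ remains at most $v$. Hence a move of the adversary of cost $v$ increases $\Phi$ by at most $7v$.

We now bound $\lambda_1\Delta_1+\lambda_2\Delta_2$, where $\Delta_i$ is the change in $\Phi$ if the algorithm moves server $i$. A move of server $2$ changes the first term of $\Phi$ only if $D_1\leq v_2$. By the rounding, $D_1\leq v_2/16$ in that case, so this change contributes at most $\lambda_2\cdot4D_1\leq1/2$. It remains to consider the effect of each server on its own term.

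If $r=a_1$, server $1$ contributes $-\kappa$. The term of server $2$ increases only if $d(s_2,a_2)<E$. Then $d(s_2,r)=E$, the contribution is at most $2c$, and $(\kappa,c)$ is $(5,2)$ or $(3,1)$.

If $r=a_2$, server $2$ contributes $-2c$. The term of server $1$ increases only if $D_1<E$. Then $d(s_1,r)=E$, and the contribution is at most $3$ if $c=2$, and at most $1$ if $c=1$.

In all cases these two contributions sum to at most $-1$. So $\lambda_1\Delta_1+\lambda_2\Delta_2\leq-1/2$, while $\lambda_1v_1+\lambda_2v_2\leq3$. As in Theorem \ref{thm_marked}, the ratio in the rounded instance is at most $6\cdot7=42$.
\end{proof}

\end{document}
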